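\documentclass[11pt,reqno]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\osc}{osc}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\W{\mathcal W}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\px{\partial_x}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential Mixing for Stochastic Curve Shortening Flow]{Exponential Mixing and Cutoff for Stochastic Curve Shortening Flow in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate stochastic equations, multiplicative noise, exponential mixing, synchronization, cutoff.}

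\begin{abstract}
We prove that curve shortening flow of a pinned graph, driven by additive or multiplicative It\^o noise, converges exponentially fast in Wasserstein distance to a unique invariant measure. Two curves driven by the same noise almost surely approach each other uniformly, at an exponential rate. The noise may be arbitrarily large and arbitrarily degenerate. Earlier ergodicity results for this model required additive noise and gave polynomial rates. For large initial curves we determine the mixing time to leading order and prove cutoff. The proofs rest on a gradient bound for $L^2$ initial data and on a strict $L^1$-contraction.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Curve shortening flow is the simplest model of a planar phase boundary relaxing under surface tension, and thermal fluctuations add a random force to it \cite{KO}. For a graph over $[0,1]$ with pinned ends, Es-Sarhir and von Renesse \cite{ER} studied the It\^o equation
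\begin{equation}\label{model}
du=\frac{u_{xx}}{1+u_x^2}\,dt+\sum_{i=1}^\infty\phi_i(\cdot,u)\,db^i_t,\qquad u(t,0)=u(t,1)=0,
\end{equation}
with independent Brownian motions $b^i$. They constructed a Feller process of generalized solutions in $L^2(0,1)$ whenever $\phi=(\phi_i)_i$ satisfies
\begin{equation}\label{kunita}
|\phi(z)-\phi(z')|_{\ell^2}\le\Lambda|z-z'|\quad\text{on }[0,1]\times\R,\qquad \phi(0,\cdot)=\phi(1,\cdot)=0.
\end{equation}
For additive noise $Q\,dW$, with $Q$ Hilbert--Schmidt into $H^1_0(0,1)$, they deduced from the criterion of \cite{KPS} that the time averages of the transition probabilities converge to a unique invariant measure \cite[Theorem 4.1]{ER}.

Gess and T\"olle \cite{GT} extended this to a large class of singular drifts, again with additive noise. A rate was obtained by Es-Sarhir, von Renesse and Stannat \cite{ERS}, who showed that the semigroup forgets an initial condition in $H^1_0$ at least like $t^{-1/4}$ on H\"older test functions. The general theory of Seib, Stannat and T\"olle \cite{SST} gives the same rate for \eqref{model}. Since the drift $\px\arctan u_x$ has bounded flux and is not strongly dissipative, exponential stability was not expected in \cite{ERS}, and exponential mixing is recorded as open in \cite{Sr}. Exponential decay to zero is known for a different model, with transport-type jump noise \cite{GSWZ}. For general multiplicative noise as in \eqref{kunita} we know of no earlier proof even of uniqueness of the invariant measure.

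\smallskip
Here we prove exponential mixing for the full model. Our standing assumption is that, for some $\Sigma>0$, $\Lambda\ge0$ and $0\le h\in L^2(0,1)$,
\begin{equation}\label{N}
\begin{gathered}
|\phi(x,y)|_{\ell^2}\le\Sigma,\qquad \phi(0,0)=\phi(1,0)=0,\\
|\phi(x,y)-\phi(x',y')|_{\ell^2}\le\int_x^{x'}h(s)\,ds+\Lambda|y-y'|
\end{gathered}\tag{N}
\end{equation}
for all $0\le x\le x'\le1$ and $y,y'\in\R$. This contains both cases above. Condition \eqref{kunita} implies \eqref{N} with $h\equiv\Lambda$, since it forces $|\phi|_{\ell^2}\le\Lambda$. For additive noise take $\phi_i=Qe_i$ with an orthonormal basis $(e_i)$, $h^2=\sum_i(\phi_i')^2$ and $\Lambda=0$. Theorem \ref{main} states that there is a unique invariant measure $\mu$, and that for every $r\ge1$ and $\kappa>0$ there are $C,\gamma>0$ with
\begin{equation}\label{intromix}
\W_r\bigl(P_t(\xi,\cdot),\mu\bigr)\le C\,e^{\kappa\|\xi\|_{L^2}-\gamma t}\qquad\forall\,\xi\in L^2(0,1),\ t\ge0,
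\end{equation}
where $P_t$ is the transition kernel and $\W_r$ the Wasserstein distance of order $r$ over $L^2(0,1)$. Moreover, any two solutions almost surely synchronize exponentially fast in the uniform norm.

The bounded flux does rule out a bound that is uniform in $\xi$, and we determine its effect precisely. By Theorem \ref{cutoff}, the process started from $\lambda\xi$ passes abruptly into equilibrium at time
\[
\frac\lambda\pi\,\max_{0\le a<b\le1}\Bigl|\int_a^b\xi\,dx\Bigr|+O(\sqrt\lambda),\qquad\lambda\to\infty.
\]
In particular, the prefactor in \eqref{intromix} has to grow exponentially. A threshold time of the form area$/\pi$ also appears in the deterministic regularity theory of Sobnack and Topping \cite{ST}.

\smallskip
Two estimates lead to \eqref{intromix}. The first bounds the Lipschitz constant of the solution in terms of the $L^2$-norm of the initial condition (Theorem \ref{gradient}; for deterministic smoothing of $L^p$ data see \cite{CK,ST}). It also shows that the generalized solutions satisfy \eqref{model} in the usual weak sense. They were defined as limits in \cite{ER}, and an approach by variational inequalities is given in \cite{GR}.

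The second estimate says that, on bounded sets of initial data, the expected $L^1$-distance of two solutions shrinks by a fixed factor in unit time (Proposition \ref{contraction}). That this distance does not increase is the Yamada--Watanabe argument \cite{YW}. Dareiotis, Gess and Tsatsoulis \cite{DGT} obtained strict decay for porous media equations by means of a fixed spatial weight. In our case the diffusivity is random and stands between the two derivatives. We use instead a logarithmic test function, in the spirit of Nash and Moser \cite{Na,Mo}, whose dissipation exceeds the It\^o correction for every value of $\Lambda$. The step from local contraction to mixing is the weak Harris argument of Hairer, Mattingly and Scheutzow \cite{HMS}.

\section{A Mixing Criterion for Non-Expansive Markov Processes}

\noindent We begin with the abstract part of the argument. It is a variant of \cite[Theorem 4.8]{HMS} for a fixed coupling, and we include the short proof.

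Let $(u^\xi(t);\,t\ge0,\,\xi\in H)$ be processes in a Polish space $H$, defined on one probability space, such that $u^\xi(0)=\xi$ and the pairs $(u^\xi,u^\eta)$ form a time homogeneous Markov process on $H\times H$. Let $d:H\times H\to[0,\infty)$ and $\Theta:H\to[1,\infty)$ be measurable and satisfy the following conditions.

\begin{itemize}
\item[(C1)] (Non-expansion) For all $\xi,\eta\in H$ and $t\ge0$,
\[ \E\,d(u^\xi(t),u^\eta(t))\le d(\xi,\eta).\]
\item[(C2)] (Lyapunov condition) There are $\kappa,c_1>0$ such that for all $\xi$ and $t$,
\[ \E\,\Theta(u^\xi(t))\le e^{-\kappa t}\Theta(\xi)+c_1.\]
\item[(C3)] (Local contraction) For every $R$ there is $\theta\in(0,1)$ such that
\[ \E\,d(u^\xi(1),u^\eta(1))\le\theta\,d(\xi,\eta)\quad\text{if }\Theta(\xi)+\Theta(\eta)\le R.\]
\end{itemize}

\begin{proposition}\label{harris}
Under {\rm(C1)--(C3)} there are $C,\gamma_0>0$, depending only on the constants in these conditions, such that for all $\xi,\eta\in H$ and $t\ge0$
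\[
\E\sqrt{d(u^\xi(t),u^\eta(t))}\le Ce^{-\gamma_0t}\sqrt{d(\xi,\eta)\,(\Theta(\xi)+\Theta(\eta))}.
\]
\end{proposition}

\begin{proof}
Put $R=4c_1/(1-e^{-\kappa})$ and $q=(1+e^{-\kappa})/2$. Take $\theta$ from (C3) and choose $\beta>0$ with $\theta_1:=\theta(1+2\beta c_1)<1$. Write $d_t=d(u^\xi(t),u^\eta(t))$ and $\vartheta_t=\Theta(u^\xi(t))+\Theta(u^\eta(t))$. By the Cauchy--Schwarz inequality and (C2),
\[
\Bigl(\E\sqrt{d_1(1+\beta\vartheta_1)}\Bigr)^2\le\bigl(1+\beta e^{-\kappa}\vartheta_0+2\beta c_1\bigr)\,\E d_1 .
\]
If $\vartheta_0\le R$, the right hand side is at most $\theta_1d_0(1+\beta\vartheta_0)$ by (C3). If $\vartheta_0>R$, then $e^{-\kappa}\vartheta_0+2c_1\le q\vartheta_0$, and by (C1) it is at most $\theta_2d_0(1+\beta\vartheta_0)$ with $\theta_2=(1+\beta qR)/(1+\beta R)<1$. The Markov property gives
\[
\E\sqrt{d_n}\le\max(\theta_1,\theta_2)^{n/2}\sqrt{d_0(1+\beta\vartheta_0)},\qquad n\in\mathbb N .
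\]
Finally, $\E\sqrt{d_t}\le\E\sqrt{d_n}$ for $t\ge n$, by (C1) and the conditional Jensen inequality.
\end{proof}

\section{Regularity of Stochastic Curve Shortening Flow}

\subsection{\small\sc Strong, generalized and regular solutions}
From now on $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$, and $V=H^1_0(0,1)$ with $\|u\|_V=\|u_x\|$. The $L^q$-norm is $\|\cdot\|_q$, and integrals without limits are over $x\in(0,1)$. A norm is set to $+\infty$ outside its space. For $u\in V$,
\begin{equation}\label{poincare}
\|u\|_1\le\|u\|\le\|u\|_\infty\le\tfrac12\|u_x\|_1,\qquad\|u\|_\infty^2\le\|u\|\,\|u\|_V .
\end{equation}
By \eqref{N}, for $u\in V$ the functions $\phi_i(u):=\phi_i(\cdot,u(\cdot))$ are absolutely continuous and vanish at $0$ and $1$. Taking difference quotients, we find
\begin{equation}\label{noisegrad}
\sum_i|\px(\phi_i(u))|^2\le(h+\Lambda|u_x|)^2\le2h^2+2\Lambda^2u_x^2\quad\text{a.e.}
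\end{equation}

To justify our computations we approximate $\arctan$. A function $\psi\in C^\infty(\R)$ is a \emph{regular flux} if
\[
\psi(0)=0,\qquad\psi'(p)\ge\frac1{1+p^2},\qquad0<\inf\psi'\le\sup\psi'<\infty .
\]
Let $\psi$ be either $\arctan$ or a regular flux, and consider
\begin{equation}\label{psieq}
du=\px\psi(u_x)\,dt+\sum_i\phi_i(u)\,db^i,\qquad u(0)=\xi.
\end{equation}
A \emph{strong solution} is a continuous adapted $H$-valued process which lies in $L^2([0,T]\times\Omega;V)$ for all $T$ and satisfies \eqref{psieq} in integral form in $V^*$. The operator $Av=\px\psi(v_x)$ from $V$ to $V^*$ is hemicontinuous, dissipative and of linear growth. It maps every sine polynomial $v$ into $V$, and
\begin{equation}\label{sine}
\la Av,v\ra_V=-\int\psi'(v_x)v_{xx}^2\le0 .
\end{equation}
Together with \eqref{N} and \eqref{noisegrad}, these are the hypotheses (H1)--(H4) of \cite[Theorem 2.3]{ER}. That theorem gives a unique strong solution $u^\xi$ for each $\xi\in V$, as a weak limit of Galerkin approximations in the sine basis. It\^o's formula and the Burkholder and Gronwall inequalities yield
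\begin{equation}\label{stab}
\E\sup_{t\le T}\|u^\xi(t)-u^\eta(t)\|^2\le C_T\|\xi-\eta\|^2 .
\end{equation}
So $u^\xi$ extends by continuity to all $\xi\in H$. The extension is a Feller Markov process \cite[Proposition 2.6]{ER}, and so is the pair $(u^\xi,u^\eta)$, by the same result for the doubled system.

For $\psi=\arctan$ we call this extension the \emph{generalized solution} of \eqref{model}, and $P_t(\xi,\cdot)$ is its law at time $t$. Under \eqref{kunita} it is the process of \cite[Proposition 3.3]{ER}, because dropping the terms $i>k$ of the noise causes a mean square error of at most $C_T\E\int_0^T\sum_{i>k}\|\phi_i(u)\|^2dt\to0$. A \emph{regular solution} is a strong solution of \eqref{psieq} with a regular flux and $\xi\in V$. Constants $C$ may depend on $\Sigma,\Lambda,\|h\|$, but never on $\psi$.

\begin{lemma}\label{approx}
Regular solutions belong to $L^2([0,T]\times\Omega;H^2(0,1))$. Every pair of generalized solutions is a limit in $L^2(\Omega;C([0,T];H\times H))$ of pairs of regular solutions, the two members of each pair having the same flux.
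\end{lemma}

\begin{proof}
Apply It\^o's formula to the squared $V$-norm of the Galerkin approximations and use \eqref{noisegrad}, \eqref{sine} and Gronwall's lemma. In the weak limit we obtain, for a regular solution,
\begin{equation}\label{galerkin}
\E\int_0^T\bigl(\|u\|_V^2+(\inf\psi')\|u_{xx}\|^2\bigr)\,dt\le C_T(1+\|\xi\|_V^2).
\end{equation}
Now let $u$ and $u^n$ start from $\xi\in V$, with fluxes $\arctan$ and $\psi_n(p)=\arctan p+p/n$, and put $z=u^n-u$. Since $\psi_n(u^n_x)z_x\ge\psi_n(u_x)z_x$, the proof of \eqref{stab} gives
\[
\E\sup_{t\le T}\|z(t)\|^2\le C_T\,\E\int_0^T\|\psi_n(u_x)-\arctan u_x\|\,\|z\|_V\,dt .
\]
This tends to zero by \eqref{galerkin} and dominated convergence. Initial conditions in $H$ are handled by \eqref{stab} and a diagonal argument.
\end{proof}

We shall use the It\^o formula of \cite[Theorem 3.1]{Kr}, applied to the functional $z\mapsto\int F(z)$, in the following form.

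\begin{lemma}\label{ito}
Let $E$ be $H^1_0(0,1)$ or $H^1(0,1)$ and $z_0\in H$. Let $z$, $f$ and $(g_i)_i$ be progressively measurable and square integrable on $[0,T]\times\Omega$, with values in $E$, $H$ and $\ell^2(H)$. Suppose that for all $\zeta\in E$
\[
\la z(t),\zeta\ra=\la z_0,\zeta\ra-\int_0^t\la f,\zeta_x\ra\,ds+\sum_i\int_0^t\la g_i,\zeta\ra\,db^i .
\]
Then $z$ has an $H$-continuous version, and for $F\in C^2(\R)$ with $F'(0)=0$ and $F''$ bounded,
\[
d\int F(z)=\Bigl[\int F''(z)\Bigl(-fz_x+\frac12\sum_ig_i^2\Bigr)\Bigr]dt+\sum_i\la F'(z),g_i\ra\,db^i .
\]
\end{lemma}

We write $dX\le\beta\,dt+dM$ if $X$ is an It\^o process with drift at most $\beta$. Here $M$ is a local martingale which may change from line to line. Expectations of nonnegative processes are taken by localization and Fatou's lemma.

If $u$ is a regular solution, then \eqref{psieq} holds in $H$ by Lemma \ref{approx}. Test it with $-\zeta_x$, $\zeta\in H^1(0,1)$, and integrate by parts in the terms containing $u$ and $\phi_i(u)$, which vanish on the boundary. This shows that Lemma \ref{ito} applies with $E=H^1(0,1)$, $z=u_x$, $f=\psi'(u_x)u_{xx}$ and $g_i=\px(\phi_i(u))$. Hence $u$ is continuous in $V$, and for convex $F$ as in the lemma, \eqref{noisegrad} gives
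\begin{equation}\label{itograd}
d\int F(u_x)\le\Bigl[\int F''(u_x)\Bigl(-\frac{u_{xx}^2}{1+u_x^2}+h^2+\Lambda^2u_x^2\Bigr)\Bigr]dt+dM .
\end{equation}

\subsection{\small\sc Estimates for initial condition in $L^2(0,1)$}
Regular solutions satisfy
\begin{equation}\label{energy}
d\|u\|^2\le\Bigl(\Sigma^2-2\int u_x\arctan u_x\Bigr)dt+2\sum_i\la u,\phi_i(u)\ra\,db^i .
\end{equation}
From $\arctan s\le s$ and $\arctan s\ge s/\sqrt{1+s^2}$ for $s\ge0$ we get, respectively,
\begin{equation}\label{elementary}
p\arctan p\ge\frac\pi2|p|-1,\qquad p\arctan p\ge\sqrt{1+p^2}-1 .
\end{equation}

\begin{lemma}\label{lyapunov}
Let $0<\kappa\le\pi/\Sigma^2$ and $\Theta(u)=\exp\bigl(\kappa\sqrt{1+\|u\|^2}\bigr)$. Then regular and generalized solutions satisfy {\rm(C2)} with $c_1=c_1(\kappa,\Sigma)$.
\end{lemma}

\begin{proof}
Let $u$ be regular and $\rho=\sqrt{1+\|u\|^2}$. By \eqref{poincare} and \eqref{elementary}, the drift in \eqref{energy} is at most $\Sigma^2+2-2\pi\|u\|$. The square root is concave and $\|u\|\ge\rho-1$, so
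\[
d\rho\le(-\pi+C/\rho)\,dt+dM,\qquad d\la M\ra\le\Sigma^2dt .
\]
As $\kappa\Sigma^2/2\le\pi/2$, the drift of $\Theta(u)$ is at most $\kappa e^{\kappa\rho}(-\pi/2+C/\rho)\le-\kappa\Theta(u)+\kappa c_1$ for a suitable $c_1$. This gives (C2). The bound passes to generalized solutions by Lemma \ref{approx} and Fatou's lemma.
\end{proof}

We measure slopes on a logarithmic scale. Put
\[
S(u)=1+\|\arsinh u_x\|_\infty\quad\text{for }u\in V\cap W^{1,\infty}(0,1),
\]
and $S(u)=\infty$ for all other $u\in H$. Like $\|\cdot\|_\infty$ and $\|\cdot\|_V$, the function $S$ is lower semicontinuous on $H$. We also set $c_0=1+\|h\|^2+\Lambda^2$.

\begin{theorem}\label{gradient}
Every regular or generalized solution with $u(0)=\xi$ satisfies
\[
\E\|u(1)\|_\infty^{1/3}+\E\int_0^1\sqrt{t\,S(u(t))}\,dt\le C(1+\|\xi\|^2).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{approx}, lower semicontinuity and Fatou's lemma, we may assume that $u$ is regular. Write $S=S(u(t))$, which is finite for almost every $(t,\omega)$, and let $J=\sqrt{1+u_x^2}$. The length $L=\int J\ge1$ of the curve satisfies, by \eqref{energy} and \eqref{elementary},
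\begin{equation}\label{length}
\E\int_0^1L\,dt\le C(1+\|\xi\|^2).
\end{equation}
Let $F(p)=1+\int_0^p\arsinh s\,ds$ and $Z=\int F(u_x)$. We have
\[
\max(1,|p|)\le F(p)\le1+p\arsinh p,
\]
since the minimum of $F(p)-|p|$ is $2-\cosh1>0$. Therefore
\begin{equation}\label{Zbounds}
\max(1,\|u\|_\infty)\le Z\le LS .
\end{equation}
As $F''(u_x)=1/J$, formula \eqref{itograd} gives
\[
dZ\le(-D+\|h\|^2+\Lambda^2L)\,dt+dM,\qquad D=\int u_{xx}^2J^{-3}.
\]
For almost every $(t,\omega)$ the function $u_x$ lies in $H^1(0,1)$ and has mean zero, so it vanishes somewhere. Hence
\[
S-1\le\int|u_{xx}|J^{-1}\le\sqrt{DL}.
\]
Using $(S-1)^2\ge S^2/2-1$, we arrive at
\[
dZ\le\Bigl(-\frac{S^2}{2L}+c_0L\Bigr)dt+dM .
\]

To remove the dependence on $Z(0)$ we consider $t^{4/3}Z^{1/3}$. Put $X=(tS)^{4/3}L^{-5/3}$. By concavity of the cube root and \eqref{Zbounds},
\begin{align*}
d\bigl(t^{4/3}Z^{1/3}\bigr)&\le\Bigl(\frac43(tLS)^{1/3}-\frac16\,t^{4/3}(LS)^{-2/3}\frac{S^2}L+\frac{c_0}3L\Bigr)dt+dM\\
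&=\Bigl(\frac43X^{1/4}L^{3/4}-\frac16X+\frac{c_0}3L\Bigr)dt+dM
\end{align*}
for $t\le1$. By Young's inequality the last drift is at most $-X/12+CL$. Thus
\[
\E Z(1)^{1/3}+\frac1{12}\,\E\int_0^1X\,dt\le C\,\E\int_0^1L\,dt .
\]
Since $\sqrt{tS}=X^{3/8}L^{5/8}\le X+L$, the claim follows from \eqref{length} and \eqref{Zbounds}.
\end{proof}

\begin{corollary}\label{weakform}
For every $\xi\in H$, the generalized solution takes values in $V\cap W^{1,\infty}(0,1)$ for almost every $(t,\omega)$. For all $\zeta\in V$ and $t\ge0$, almost surely,
\[
\la u(t),\zeta\ra=\la\xi,\zeta\ra-\int_0^t\la\arctan u_x,\zeta_x\ra\,ds+\sum_i\int_0^t\la\phi_i(u),\zeta\ra\,db^i .
\]
\end{corollary}

\begin{proof}
Let $u^n$ be the strong solutions of \eqref{model} starting from $\xi_n\in V$, where $\xi_n\to\xi$ in $H$. Since $\arctan$ is increasing and $1$-Lipschitz, It\^o's formula for $\|u^n-u^m\|^2$ and \eqref{stab} give
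\[
\E\int_0^T\|\arctan u^n_x-\arctan u^m_x\|^2dt\le C_T\|\xi_n-\xi_m\|^2 .
\]
So $\arctan u^n_x$ has a limit $\chi$ in $L^2([0,T]\times\Omega;H)$. Along a subsequence, $u^n\to u$ and $\arctan u^n_x\to\chi$ in $H$ for almost every $(t,\omega)$. Theorem \ref{gradient}, applied on each unit time interval by the Markov property, and Fatou's lemma show that also $\liminf_nS(u^n(t))<\infty$ almost everywhere. Fix such a point $(t,\omega)$. Along a further subsequence $u^n_x$ is uniformly bounded, hence converges to $\tan\chi$ in $H$. Thus $S(u(t))<\infty$ and $\chi=\arctan u_x$. We can now pass to the limit in the equation for $u^n$.
\end{proof}

\section{Exponential Mixing with Additive or Multiplicative Noise}

\noindent This section contains our main result. Recall that $\W_r(\nu,\nu')^r$ is the infimum of $\E\|X-Y\|^r$ over all couplings $(X,Y)$ of $\nu$ and $\nu'$.

\begin{theorem}\label{main}
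Assume \eqref{N}. The generalized solution of \eqref{model} has a unique invariant probability measure $\mu$ on $L^2(0,1)$. It is concentrated on $V\cap W^{1,\infty}(0,1)$, and the law of the solution converges weakly to $\mu$ for every initial distribution.

For every $\kappa>0$ and $r\ge1$ there are $C,\gamma>0$, depending only on $\kappa,r,\Sigma,\Lambda,\|h\|$, such that for all $\xi,\eta\in L^2(0,1)$ and $t\ge0$
\begin{align}
\W_r\bigl(P_t(\xi,\cdot),\mu\bigr)&\le Ce^{\kappa\|\xi\|-\gamma t},\label{mix}\\
\E\|u^\xi(t)-u^\eta(t)\|_1^{1/2}&\le Ce^{\kappa(\|\xi\|+\|\eta\|)-\gamma t}\,\|\xi-\eta\|_1^{1/2},\label{L1}
\end{align}
and
\begin{equation}\label{sync}
\lim_{t\to\infty}e^{\gamma t}\|u^\xi(t)-u^\eta(t)\|_\infty=0\quad\text{almost surely.}
\end{equation}
If the noise is additive, then also
\begin{equation}\label{L2}
\E\|u^\xi(t)-u^\eta(t)\|\le Ce^{\kappa(\|\xi\|+\|\eta\|)-\gamma t}\,\|\xi-\eta\| .
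\end{equation}
\end{theorem}

In view of Lemma \ref{lyapunov}, the main task is to verify (C1) and (C3).

\begin{proposition}\label{contraction}
Let $u,v$ be generalized solutions starting from $\xi,\eta$. Then $\E\|u(t)-v(t)\|_1$ is nonincreasing in $t$. For every $K$ there is $\theta=\theta(K,\Sigma,\Lambda,\|h\|)<1$ such that
\[
\E\|u(1)-v(1)\|_1\le\theta\,\|\xi-\eta\|_1\quad\text{if }\|\xi\|,\|\eta\|<K .
\]
For additive noise both statements also hold with $\|\cdot\|^2$ in place of $\|\cdot\|_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{approx} it suffices to treat regular solutions with a common flux $\psi$, and we may assume $\xi\ne\eta$. Put
\[
w=u-v,\qquad m(t)=\|w(t)\|_1,\qquad a(t)=\exp\bigl(-2\max\{S(u(t)),S(v(t))\}\bigr).
\]
Since $\psi'(p)\ge(1+p^2)^{-1}\ge e^{-2|\arsinh p|}$, we have
\begin{equation}\label{elliptic}
(\psi(u_x)-\psi(v_x))\,w_x\ge a\,w_x^2 .
\end{equation}

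\noindent\textbf{Step 1: a logarithmic test function.} For $\ve>0$ let
\[
F_\ve(s)=|s|-\ve\log\Bigl(1+\frac{|s|}\ve\Bigr),\quad\text{so that}\quad F_\ve'(s)=\frac s{|s|+\ve},\quad F_\ve''(s)=\frac\ve{(|s|+\ve)^2}.
\]
Then $F_\ve\in C^2(\R)$, $0\le F_\ve(s)\le|s|$, and $F_\ve(s)\to|s|$ as $\ve\to0$. The function $g=\log(1+|w|/\ve)$ belongs to $V$, so \eqref{poincare} gives
\[
\int F_\ve''(w)w_x^2=\ve\|g_x\|^2\ge\ve\|g\|_\infty^2\ge\ve\log^2(1+m/\ve).
\]
By \eqref{N}, $F_\ve''(w)\sum_i(\phi_i(u)-\phi_i(v))^2\le\ve\Lambda^2$. Lemma \ref{ito} and \eqref{elliptic} now yield
\begin{equation}\label{key}
d\int F_\ve(w)\le\ve\Bigl(\frac{\Lambda^2}2-a\log^2\Bigl(1+\frac m\ve\Bigr)\Bigr)dt+dM .
\end{equation}
Since $|F_\ve'|\le1$, Minkowski's inequality gives $d\la M\ra\le\Lambda^2m^2dt$. In particular $M$ is a square integrable martingale.

Drop the negative term in \eqref{key}, take expectations and let $\ve\to0$. This shows that $\E m(t)$ is nonincreasing. Similarly, squaring the inequality $0\le\int F_\ve(w(t))\le m(0)+\ve\Lambda^2t/2+M(t)$ leads to $\E m(t)^2\le m(0)^2+\Lambda^2\int_0^t\E m(s)^2ds$, whence
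\begin{equation}\label{second}
\E m(t)^2\le e^{\Lambda^2t}m(0)^2 .
\end{equation}

\noindent\textbf{Step 2: a set on which the dissipation is large.} Let $q=e^{-\Lambda^2}/16$ and $\|\xi\|,\|\eta\|<K$. By Theorem \ref{gradient}, for $t_0\in(0,1)$ and $N>0$,
\[
\int_0^1\PP\bigl(S(u(t))>N\bigr)\,dt\le t_0+\frac{C(1+K^2)}{\sqrt{t_0N}},
\]
and likewise for $v$. Hence there is $a_*=a_*(K,\Sigma,\Lambda,\|h\|)>0$ with
\begin{equation}\label{astar}
\int_0^1\PP(a(t)<a_*)\,dt\le\frac q2 .
\end{equation}
We shall choose $\theta\ge1/2$, so we may assume $\E m(1)\ge m(0)/2$. Then for $t\le1$, by Step 1,
\[
\frac{m(0)}2\le\E m(t)\le\frac{m(0)}4+\bigl(\E m(t)^2\bigr)^{1/2}\,\PP\Bigl(m(t)\ge\frac{m(0)}4\Bigr)^{1/2}.
\]
With \eqref{second} this gives $\PP(m(t)\ge m(0)/4)\ge q$. Therefore
\begin{equation}\label{good}
\int_0^1\PP\bigl(a(t)\ge a_*,\ m(t)\ge m(0)/4\bigr)\,dt\ge\frac q2 .
\end{equation}

\noindent\textbf{Step 3: the choice of $\ve$.} Take $\ve=\delta m(0)$ with $\delta>0$. Jensen's inequality and $\E m(1)\le m(0)$ give
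\[
\E\int F_\ve(w(1))\ge\E m(1)-\ve\log(1+1/\delta).
\]
Integrating \eqref{key} over $[0,1]$ and using \eqref{good}, we obtain
\[
\frac{\E m(1)}{m(0)}\le1+\delta\Bigl[\frac{\Lambda^2}2+\log\Bigl(1+\frac1\delta\Bigr)-\frac{qa_*}2\log^2\Bigl(1+\frac1{4\delta}\Bigr)\Bigr].
\]
The bracket tends to $-\infty$ as $\delta\to0$. Fix $\delta\le1/2$, depending only on $\Lambda$ and $a_*$, for which it is at most $-1$. The claim holds with $\theta=1-\delta$.

\smallskip
\noindent\textbf{Step 4: additive noise.} In this case $w$ has no martingale part, and \eqref{elliptic} and \eqref{poincare} give $\frac d{dt}\|w\|^2\le-2a\|w\|^2$. So $\|w\|$ is nonincreasing. Since $a\le1$ and $e^{-2s}\le1-s/2$ on $[0,1]$, \eqref{astar} implies
\[
\E\|w(1)\|^2\le\Bigl(1-\frac12\,\E\int_0^1a\,dt\Bigr)\|w(0)\|^2\le\Bigl(1-\frac{a_*}4\Bigr)\|w(0)\|^2.\qedhere
\]
\end{proof}

The next lemma is needed only for the uniform norm in \eqref{sync}.

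\begin{lemma}\label{growth}
Let $u$ be a generalized solution and $\delta>0$. Almost surely, $\|u(t)\|_V^2\le e^{\delta t}$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Put $Y=1+\|u\|_V^2$. By the Borel--Cantelli lemma it is enough to show that
\begin{equation}\label{BC}
\PP\Bigl(\sup_{[n,n+1]}Y>e^{\delta n}\Bigr)\le Cn^{-6/5},\qquad n\ge3,
\end{equation}
where $C$ may now also depend on $\delta$ and on a bound for $\|u(0)\|$. By lower semicontinuity, the event in \eqref{BC} is given by an open subset of $C([0,n+1];H)$. By Lemma \ref{approx} we may therefore assume that $u$ is regular.

Let $A_j=\{Y>e^{\delta n/2}\text{ on }[j,j+1]\}$ and $B_j=\{\|u(j)\|\le n^{1/20}\}$. Since $Y\le e^{2S(u)}$, on $A_j$ we have $S(u)\ge\delta n/4$ throughout $[j,j+1]$. The Markov property and Theorem \ref{gradient} give
\[
\PP(A_j\cap B_j\mid\mathcal F_j)\le C(1+n^{1/10})\,n^{-1/2}\le Cn^{-2/5},
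\]
where $(\mathcal F_t)$ is the filtration of the noise. Moreover $\PP(B_j^c)\le Cn^{-2}$ by Lemma \ref{lyapunov}. Conditioning three times, we get
\[
\PP(A_{n-3}\cap A_{n-2}\cap A_{n-1})\le Cn^{-6/5}.
\]
Outside this event the stopping time $\tau=\inf\{t\ge n-3:Y(t)\le e^{\delta n/2}\}$ is at most $n$. By \eqref{itograd} with $F(p)=1+p^2$, the process $e^{-2c_0t}Y(t)$ is a continuous nonnegative supermartingale. Its maximal inequality after time $\tau$ gives
\[
\PP\Bigl(\tau\le n,\ \sup_{[n,n+1]}Y>e^{\delta n}\Bigr)\le e^{8c_0-\delta n/2},
\]
and \eqref{BC} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\kappa\le\pi/\Sigma^2$ and take $\Theta$ from Lemma \ref{lyapunov}. By that lemma and Proposition \ref{contraction}, conditions (C1)--(C3) hold for $d(\xi,\eta)=\|\xi-\eta\|_1$, and in the additive case also for $d(\xi,\eta)=\|\xi-\eta\|^2$. So Proposition \ref{harris} proves \eqref{L1} and \eqref{L2}.

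Put $w=u^\xi-u^\eta$ and $\vartheta=\Theta(\xi)+\Theta(\eta)$. For $t\ge1$ and $k>0$ we have
\[
\E\|w(t)\|_1^{1/2}\le Ce^{-\gamma_0t}\vartheta,\qquad\E\|w(t)\|^k\le C_k\vartheta,\qquad\E\|w(t)\|_\infty^{1/3}\le C\vartheta .
\]
The first bound comes from Proposition \ref{harris}, the second from Lemma \ref{lyapunov}, and the third from Theorem \ref{gradient} applied at time $t-1$ together with Lemma \ref{lyapunov}. As $\|w\|^2\le\|w\|_1\|w\|_\infty$, H\"older's inequality gives
\[
\E\|w(t)\|^{2/5}\le\bigl(\E\|w(t)\|_1^{1/2}\bigr)^{2/5}\bigl(\E\|w(t)\|_\infty^{1/3}\bigr)^{3/5}\le Ce^{-2\gamma_0t/5}\vartheta .
\]
With $\gamma_1=\gamma_0/5$ we deduce, for every $r\ge1$,
\begin{equation}\label{moments}
\E\|w(t)\|^r\le\bigl(\E\|w(t)\|^{2/5}\bigr)^{1/2}\bigl(\E\|w(t)\|^{2r-2/5}\bigr)^{1/2}\le C_re^{-\gamma_1t}\vartheta .
\end{equation}
By Lemma \ref{lyapunov} this holds for $t\le1$ as well.

From \eqref{moments} and Lemma \ref{lyapunov} we get, uniformly in $s\ge0$,
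\[
\W_1\bigl(P_{t+s}(0,\cdot),P_t(0,\cdot)\bigr)\le\int_H\E\|u^\eta(t)-u^0(t)\|\,P_s(0,d\eta)\le Ce^{-\gamma_1t}.
\]
The metric $\W_1$ is complete, so $P_t(0,\cdot)$ converges to a probability measure $\mu$. It is invariant by the Feller property, and $\int_H\Theta\,d\mu\le c_1$ by (C2) and Fatou's lemma. Integrating \eqref{moments} against $\mu(d\eta)$ proves \eqref{mix}. By dominated convergence, every initial distribution is attracted weakly to $\mu$, which implies uniqueness. Integrating Theorem \ref{gradient} against $\mu$ gives $\int_H\sqrt S\,d\mu<\infty$, so $\mu$ is concentrated on $V\cap W^{1,\infty}(0,1)$.

Finally, \eqref{stab}, \eqref{moments} and the Markov property give $\E\sup_{[n,n+1]}\|w\|^2\le Ce^{-\gamma_1n}\vartheta$. By the Borel--Cantelli lemma and Lemma \ref{growth}, almost surely $\|w(t)\|^2\le e^{-\gamma_1t/2}$ and $\|w(t)\|_V^2\le4e^{\gamma_1t/4}$ for large $t$. Then $\|w(t)\|_\infty^4\le4e^{-\gamma_1t/4}$ by \eqref{poincare}, which proves \eqref{sync} for $\gamma<\gamma_1/16$.
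\end{proof}

\begin{rem}
Theorem \ref{main} remains true if $\arctan$ is replaced by any odd, locally absolutely continuous $\psi$ of at most linear growth with $\psi'(p)\ge\alpha/(1+p^2)$ for some $\alpha>0$. The constants then also depend on $\alpha$. This covers all fluxes admitted in \cite{SST} in dimension one.

Indeed, a linear time change reduces the claim to $\alpha=1$, and strong solutions exist by \cite[Theorem 4.4]{GT} and \cite[Lemma 2.6]{SST}. Truncate the nondecreasing function $\psi-\arctan$ at $\pm n$, convolve it with an even mollifier of width $1/n$, and add $\arctan p+p/n$. This gives regular fluxes $\psi_n$ which converge to $\psi$ pointwise, with a uniform linear bound, so the proof of Lemma \ref{approx} applies. All other estimates behind Theorem \ref{main} were proved for arbitrary regular fluxes.
\end{rem}

\section{Cutoff for Large Initial Curves}

\noindent We now ask how long a large curve takes to reach equilibrium. For $\xi\in H\setminus\{0\}$ and $\lambda\ge1$ let
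\[
T_\xi=\frac1\pi\max_{0\le a<b\le1}\Bigl|\int_a^b\xi\,dx\Bigr|>0,\qquad D_\lambda(t)=\inf\E\bigl(1\wedge\|X-Y\|\bigr),
\]
where the infimum is over all couplings $(X,Y)$ of $P_t(\lambda\xi,\cdot)$ and $\mu$.

\begin{theorem}\label{cutoff}
Assume \eqref{N}. For every $\xi\in L^2(0,1)\setminus\{0\}$ and $\ve\in(0,1)$ there is $c>0$ such that for all $\lambda\ge1$
\begin{align*}
D_\lambda(t)&\ge1-\ve&&\text{if }0\le t\le\lambda T_\xi-c\sqrt\lambda,\\
D_\lambda(t)&\le\ve&&\text{if }t\ge\lambda T_\xi+c\sqrt\lambda .
\end{align*}
\end{theorem}

The upper bound rests on a deterministic estimate.

\begin{lemma}\label{det}
Let $v$ be the generalized solution of \eqref{model} with $\phi=0$ and $v(0)=\xi\ne0$, and let $T=T_\xi$. Then
\[
\|v(T)\|^2\le\frac{4\|\xi\|^2}T+4\sqrt T .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\xi\in H\setminus\{0\}$, so let $\xi\in C_c^\infty(0,1)$. Then $v$ is a classical solution up to the boundary, because the maximum principle bounds $v_x$ and makes the equation uniformly parabolic; see \cite[proof of Lemma 4.3]{ER} and \cite[Chapter VI]{LSU}. The function
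\[
\Psi(t,x)=\int_0^x\xi(y)\,dy+\int_0^t\arctan v_x(s,x)\,ds
\]
satisfies $\Psi_x=v$ and $\partial_t\Psi=\arctan\Psi_{xx}$. Its initial oscillation is $\osc\Psi(0,\cdot)=\pi T$.

Let $x_0$ be a minimum point of $\Psi(0,\cdot)$. Put $K=\sqrt T$ and $\omega=\pi/2-1/K<\arctan K$. On $[0,T]\times[0,1]$ consider
\[
G(t,x)=\Psi(t,x)-\max\Psi(0,\cdot)+\omega t-K\bigl(2|x-x_0|-\tfrac12|x-x_0|^2\bigr).
\]
We claim that $G\le0$. Clearly $G(0,\cdot)\le0$, and $G(t,x_0)\le-\pi T+\pi t\le0$ since $\partial_t\Psi\le\pi/2$. At an endpoint of $[0,1]$ other than $x_0$ we have $\Psi_x=0$, so the outward derivative of $G$ is negative. A positive maximum would therefore be attained at a time $t>0$ and at an interior point $x\ne x_0$. There $\Psi_{xx}\le-K$, so $0\le\partial_tG\le\omega-\arctan K<0$, which is absurd.

Hence $\Psi(t,\cdot)\le\max\Psi(0,\cdot)-\omega t+2K$. Applying the same argument to $-\Psi$, we find
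\[
\osc\Psi(t,\cdot)\le\pi(T-t)+\frac{2t}K+4K\le\pi\tau(t),\qquad\tau(t):=T-t+2\sqrt T .
\]
If $k$ is the midpoint of the range of $\Psi(t,\cdot)$, then
\[
\|v\|^2=-\int(\Psi-k)\,v_x\le\frac\pi2\,\tau\,\|v_x\|_1 .
\]
By \eqref{elementary} it follows that
\[
\frac d{dt}\|v\|^2\le2-\pi\|v_x\|_1\le2-\frac2\tau\|v\|^2,\quad\text{that is,}\quad\frac d{dt}\frac{\|v\|^2}{\tau^2}\le\frac2{\tau^2}.
\]
Integration over $[0,T]$ gives $\|v(T)\|^2/(4T)\le\|\xi\|^2/T^2+1/\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
Let $u=u^{\lambda\xi}$. In this proof constants may depend on $\xi$, but not on $\lambda$.

\smallskip
\noindent\textbf{Step 1: the lower bound.} Choose $\zeta=\pm\mathbf 1_{[a,b]}$ with $\la\xi,\zeta\ra=\pi T_\xi$. It is a limit in $H$ of functions $\zeta^n\in V$ with $\|\zeta^n_x\|_1=2$. Since $|\arctan|\le\pi/2$, Corollary \ref{weakform} yields
\begin{equation}\label{lower}
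\|u(t)\|\ge\la u(t),\zeta\ra\ge\pi(\lambda T_\xi-t)+M(t),
\end{equation}
where $M(t)=\sum_i\int_0^t\la\phi_i(u),\zeta\ra\,db^i$ satisfies $\E M(t)^2\le\Sigma^2t$. Let $t\le\lambda T_\xi-c\sqrt\lambda$. With probability at least $1-\Sigma^2T_\xi/c^2$ we have $|M(t)|\le c\sqrt\lambda$, and then $\|u(t)\|\ge2c$. Hence
\[
D_\lambda(t)\ge1-\Sigma^2T_\xi/c^2-\mu\bigl(\|\cdot\|>2c-1\bigr),
\]
which is at least $1-\ve$ for large $c$.

\smallskip
\noindent\textbf{Step 2: the upper bound.} Let $v$ be the solution without noise starting from $\lambda\xi$. It\^o's formula and the monotonicity of $\arctan$ give $\E\|u(t)-v(t)\|^2\le\Sigma^2t$, first for initial data in $V$ and then by approximation. Since $T_{\lambda\xi}=\lambda T_\xi$, Lemma \ref{det} implies
\[
\E\|u(\lambda T_\xi)\|^2\le C\lambda .
\]
Thus $\|u(\lambda T_\xi)\|\le R\sqrt\lambda$ with probability at least $1-C/R^2$. On this event we restart the process and use \eqref{mix} with $r=\kappa=1$. For $t\ge\lambda T_\xi+c\sqrt\lambda$ this gives
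\[
D_\lambda(t)\le C/R^2+Ce^{(R-\gamma c)\sqrt\lambda}.
\]
Take $R=\gamma c/2$. For large $c$ the right hand side is at most $\ve$ for all $\lambda\ge1$.
\end{proof}

\begin{rem}
The exponential prefactor in \eqref{mix} is necessary. Suppose that $\W_1(P_t(\eta,\cdot),\mu)\le\Gamma(\eta)e^{-\gamma t}$ for all $\eta$ and $t$. Then Theorem \ref{cutoff} with $\ve=1/2$ forces $\Gamma(\lambda\xi)\ge\frac12\exp\bigl(\gamma(\lambda T_\xi-c\sqrt\lambda)\bigr)$ for large $\lambda$.

The window $\sqrt\lambda$ cannot be reduced in general either. For additive noise with $\sum_i\la\phi_i,\zeta\ra^2>0$, the martingale in \eqref{lower} is a nonzero multiple of a Brownian motion. So $\liminf_{\lambda\to\infty}D_\lambda(t_\lambda)\ge1/2$ whenever $t_\lambda=\lambda T_\xi+o(\sqrt\lambda)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CK} K.-S. Chou and Y.-C. Kwong, \emph{General initial data for a class of parabolic equations including the curve shortening problem}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 2963--2986.

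\bibitem{DGT} K. Dareiotis, B. Gess and P. Tsatsoulis, \emph{Ergodicity for stochastic porous media equations with multiplicative noise}, SIAM J. Math. Anal. \textbf{52} (2020), 4524--4564.

\bibitem{ER} A. Es-Sarhir and M.-K. von Renesse, \emph{Ergodicity of stochastic curve shortening flow in the plane}, SIAM J. Math. Anal. \textbf{44} (2012), 224--244. Statement numbers refer to arXiv:1003.2074.

\bibitem{ERS} A. Es-Sarhir, M.-K. von Renesse and W. Stannat, \emph{Estimates for the ergodic measure and polynomial stability of plane stochastic curve shortening flow}, NoDEA Nonlinear Differential Equations Appl. \textbf{19} (2012), 663--675.

\bibitem{GSWZ} X. Ge, S. Shang, W. Wu and J. Zhai, \emph{Stochastic curve shortening flow driven by a transport-type pure jump L\'evy noise}, arXiv:2605.10609 (2026).

\bibitem{GR} B. Gess and M. R\"ockner, \emph{Stochastic variational inequalities and regularity for degenerate stochastic partial differential equations}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3017--3045.

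\bibitem{GT} B. Gess and J. M. T\"olle, \emph{Multi-valued, singular stochastic evolution inclusions}, J. Math. Pures Appl. \textbf{101} (2014), 789--827.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem{KO} K. Kawasaki and T. Ohta, \emph{Kinetic drumhead model of interface. I}, Progr. Theoret. Phys. \textbf{67} (1982), 147--163.

\bibitem{KPS} T. Komorowski, S. Peszat and T. Szarek, \emph{On ergodicity of some Markov processes}, Ann. Probab. \textbf{38} (2010), 1401--1443.

\bibitem{Kr} N. V. Krylov, \emph{A relatively short proof of It\^o's formula for SPDEs and its applications}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{1} (2013), 152--174.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

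\bibitem{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{SST} F. Seib, W. Stannat and J. M. T\"olle, \emph{Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation}, J. Differential Equations \textbf{377} (2023), 663--693.

\bibitem{ST} A. Sobnack and P. M. Topping, \emph{Delayed parabolic regularity for curve shortening flow}, arXiv:2408.04049 (2024).

\bibitem{Sr} S. S. Sritharan, \emph{Stochastic analysis and control of geometric evolutions}, arXiv:2612.00665 (2026).

\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

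\end{thebibliography}

\end{document}
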